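\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Wc}{\mathcal W}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Swan}{Swan}
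\DeclareMathOperator{\lcm}{lcm}

\title[Generic linear independence with almost optimal exponents]{Angles of Kloosterman and Birch sums: generic linear independence with almost optimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perret-Gentil proved that the angles of two Kloosterman sums of rank $r$ over $\F_q$ are linearly independent outside a proportion $q^{-c/r^2}$ of the arguments, and he treated almost all $t$-tuples for $t=o(\sqrt{\log q})$. In characteristic $p$, we lower this proportion to $q^{-1/2+O(r/p)}$, and to $q^{-1+O(1/p)}$ for classical Kloosterman sums and for Birch sums. We also allow $t$ to be as large as $q^{1/2-O(r/p)}$. Up to the $O$-terms, the range of $t$ is optimal in every rank, and the proportion is optimal in rank $2$ and in odd rank. The proof replaces the large sieve by Weil's bound in an abelian $p$-adic tower, whose rank is controlled by the Baker--Brumer theorem.
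\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Let $p$ be an odd prime and let $q=p^\nu$. When Birch sums are concerned, we assume that $p\ge7$.

\subsection{Kloosterman and Birch sums}
Write $e(z)=\exp(2\pi iz)$ and $\psi(x)=e(\tr_{\F_q/\F_p}(x)/p)$. For $a\in\F_q^\times$, let $f_q(a)$ be either the Kloosterman sum of rank $r\ge2$,
\[
\Kl_{r,q}(a)=\frac{(-1)^{r-1}}{q^{(r-1)/2}}\sum_{\substack{x_1,\dots,x_r\in\F_q^\times\\x_1\cdots x_r=a}}\psi(x_1+\dots+x_r),
\]
or the Birch sum, which has rank $r=2$,
\[
\Bi_q(a)=-\frac1{q^{1/2}}\sum_{x\in\F_q}\psi(x^3+ax).
\]
With these normalizations, there are angles $\theta_1(a),\dots,\theta_r(a)\in[0,1)$ such that
\begin{equation}\label{eq:angles}
f_{q^m}(a)=\sum_{j=1}^r e(m\theta_j(a))\qquad(m\ge1).
\end{equation}
Their sum is an integer, and for even $r$ they can be numbered so that $\theta_j(a)+\theta_{r+1-j}(a)\in\Z$. Let $r'=r-1$ for odd $r$, and $r'=r/2$ for even $r$. We call $(a_1,\dots,a_t)\in(\F_q^\times)^t$ \emph{independent} if the numbers
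\[
1,\qquad \theta_j(a_i)\quad(1\le i\le t,\ 1\le j\le r')
\]
are linearly independent over $\Q$, and \emph{dependent} otherwise.

Let $G_r$ be $\mathrm{SU}_r$ for odd $r$ and $\mathrm{USp}_r$ for even $r$, and put $E_r=\dim G_r+r'/2$. Thus $2E_2=7$, $2E_3=18$ and $2E_r>r^2$. Perret-Gentil \cite[Theorem 1.1 and the remarks after it]{PG} bounds the proportion of dependent pairs by $O(q^{-1/(2E_r)}\log q)$. For $t$-tuples with $t=o(\sqrt{\log q})$, his saving is $q^{-1/(tE_r)}$.

Our exponents do not depend on $t$ and do not tend to $0$ as $r$ grows. To state them, put
\[
N=\frac{p-1}{\gcd(p-1,\lcm(2,r))},\qquad
\kappa=\begin{cases}1&:f=\Kl_r\\3&:f=\Bi,\ p\equiv1\pmod 3\\ \frac{3(p-1)}{p-5}&:f=\Bi,\ p\equiv2\pmod3.\end{cases}
\]
Note that $N\ge\max(1,\frac{p-1}{2r})$ and $\kappa\le5$.

\begin{theorem}[Generic linear independence]\label{thm:main}
For every $t\ge1$, the proportion of dependent tuples in $(\F_q^\times)^t$ is
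\begin{equation}\label{eq:main}
\ll_{r,p}\ \delta_{r\ge3}\;t\,q^{-\frac12+\frac1{2N+2}}\;+\;t(t-1)\,q^{-1+\frac{2\kappa}{N+2\kappa}},
\end{equation}
where $\delta_{r\ge3}$ is $1$ if $r\ge3$ and $0$ if $r=2$. For Kloosterman sums and any $\varepsilon>0$, the implied constant can be replaced by $O_{r,\varepsilon}(q^\varepsilon)$, uniformly in $p$.
\end{theorem}

For pairs of classical Kloosterman sums, the proportion is therefore $O_p(q^{-1+4/(p+3)})$ instead of $O(q^{-1/7}\log q)$. For pairs of Birch sums it is always $O_p(q^{-1/3})$, and for pairs in any rank it is always $O_{r,p}(q^{-1/4})$.

The two terms of \eqref{eq:main} come from the following more precise statement. It controls tuples of any length by conditions on single arguments and on pairs.

\begin{theorem}[Exceptional sets]\label{thm:structure}
There are a set $\Bc\subset\F_q^\times$, empty if $r=2$, and a symmetric set $\Rc\subset(\F_q^\times)^2$, with
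\[
|\Bc|\ll_{r,p}q^{\frac12+\frac1{2N+2}},\qquad |\Rc|\ll_{r,p}q^{1+\frac{2\kappa}{N+2\kappa}},
\]
such that $(a_1,\dots,a_t)$ is independent whenever $a_i\notin\Bc$ for all $i$ and $(a_i,a_j)\notin\Rc$ for all $i\ne j$. For Kloosterman sums, the implied constants can be replaced by $O_{r,\varepsilon}(q^\varepsilon)$, uniformly in $p$.
\end{theorem}

As $p\to\infty$, the two exponents in \eqref{eq:main} tend to $-1/2$ and $-1$. These limits cannot be improved in general.

\begin{proposition}[Lower bounds]\label{prop:sharp}\leavevmode
\begin{enumerate}
\item The proportion of dependent $t$-tuples is at least $1-\exp(-t(t-1)/(2q))$. There are at least $q-p$ dependent pairs $(a,b)$ with $a\neq b$.
\item If $r$ is odd and $q$ is a square, the proportion of dependent $t$-tuples is at least $1-\exp(-t/(\sqrt q+1))$.
\end{enumerate}
\end{proposition}

The exceptional sets in the three corollaries of \cite[Theorem 1.1]{PG} shrink accordingly. The statements on joint distribution and biases extend to polynomially many sums.

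\begin{corollary}\label{cor:joint}
Fix $r$ and $p$, and let $t=o(q^{1/2-\kappa/(N+2\kappa)})$ as $q\to\infty$. For almost all $(a_1,\dots,a_t)\in(\F_q^\times)^t$, the vectors $(f_{q^m}(a_i))_{1\le i\le t}$ with $1\le m\le M$ converge in law, as $M\to\infty$, to $(\tr g_i)_{1\le i\le t}$. Here the $g_i$ are independent and uniform in a maximal torus of $G_r$. Each strict ordering of the real parts occurs for a set of $m$ of density $1/t!$.
\end{corollary}

There are also independent tuples that are much longer than the random ones.

\begin{corollary}\label{cor:long}
For $q$ large in terms of $r$ and $p$, there is an independent tuple of length $\gg_{r,p}q^{1-2\kappa/(N+2\kappa)}$. In particular, the angles of all the sums $f_q(a)$ span a $\Q$-vector space of at least this dimension.
\end{corollary}

\begin{remark}
Two questions remain open. First, for even $r\ge4$ we do not know whether the first term of \eqref{eq:main} is needed. Second, for a fixed $p$ we do not determine the exact exponents. The loss cannot vanish for every $p$. Indeed, if $p=3$ then $\sqrt q\Kl_{2,q}(a)$ is a rational integer of size $O(\sqrt q)$, so there are $\gg q^{3/2}$ dependent pairs, while our upper bound is $q^{5/3}$. We do not treat the families of Dirichlet characters that are also studied in \cite{PG}.
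\end{remark}

\subsection{Strategy, previous works and organization}
The proof in \cite{PG} follows Kowalski \cite{Kow}, as do the results on other families in \cite{CFJ,BDKL}. One shows by the large sieve that the Galois group of the eigenvalues of the whole tuple is maximal, and then applies Girstmair's method \cite{Gir}. The cost is governed by the dimension of $G_r^t$.

We never determine this Galois group. We keep Girstmair's view of relations as Galois modules, and we combine it with the principle, from Serre's theory of Frobenius tori \cite{Ser}, that relations can be read off from the valuations above $p$. Since $\Q(\zeta_p)$ has only one prime above $p$, the problem reduces to counting zeros and coincidences for finitely many linear combinations of $p$-adic logarithms of eigenvalues.

Each such combination is the Frobenius in a $\Z_p^d$-cover of $\G_m$, analogous to the Igusa tower. The $k$th layer has degree about $p^{dk}$. Its ramification breaks are only $O(p^{\kappa k})$, by a theorem of Kramer-Miller \cite{KM} that builds on the logarithmic decay of Dwork and Sperber \cite{DS}. We prove that $d\ge N$ by adapting the argument of Ax \cite{Ax} and Brumer \cite{Bru} for Leopoldt's conjecture. The conductor is then a small power of the degree, so Weil's bound loses very little.

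Two devices come from work on the distinctness of Kloosterman sums. Fisher \cite{Fis} applied monodromy to the Galois conjugates of a sum, and Wan \cite{Wan95} used its $p$-adic expansion.

Section \ref{sec:sums} recalls the cohomological facts and proves Proposition \ref{prop:sharp} and the corollaries. Section \ref{sec:relations} contains the reduction, Section \ref{sec:tower} the count for fixed $p$, and Section \ref{sec:uniform} its uniform version. The theorems are proved in Section \ref{sec:proof}.

\subsection{Notations}
We fix embeddings of $\overline\Q$ in $\mathbb C$ and in $\overline\Q_p$. The valuation $v$ on $\overline\Q_p$ satisfies $v(p)=1$. From now on, $\log$ is the $p$-adic logarithm, with $\log p=0$, or the logarithm of a formal power series. We put $\zeta_p=e(1/p)$, $K=\Q_p(\zeta_p)$ and $\Oc=\Z_p[\zeta_p]$. For $c\in\F_p^\times$, the automorphism $\sigma_c$ of $K$ sends $\zeta_p$ to $\zeta_p^c$.

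\section{Kloosterman sums and Birch sums}\label{sec:sums}

\subsection{Cohomological interpretation}
Put $\alpha_j(a)=q^{(r-1)/2}e(\theta_j(a))$. We use the following known facts.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item The $\alpha_j(a)$ are the roots of a monic polynomial over $\Z[\zeta_p]$. Their product is $q^{r(r-1)/2}$, and all their conjugates have modulus $q^{(r-1)/2}$.
\item Over $\F_{p^2}$, the $e(\theta_j(a))$ are the Frobenius eigenvalues of a lisse $\ell$-adic sheaf $\Fc$ on $\G_m$. Its geometric and arithmetic monodromy groups are $\mathrm{SL}_r$ for odd $r$ and $\mathrm{Sp}_r$ for even $r$, and $\Fc^\vee\cong[\times(-1)^r]^*\Fc$. The Kloosterman sheaf is unipotent at $0$, and all its breaks at $\infty$ are $1/r$. The Birch sheaf is lisse at $0$.
\item The roots can be numbered so that $v(\alpha_j(a))=s_j\nu$. For Kloosterman sums, $s_j=j-1$. For Birch sums, $s_1=1-s_2$ equals $\frac13$ if $p\equiv1\pmod 3$, and $\frac{p+1}{3(p-1)}$ if $p\equiv2\pmod3$.
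\item The $\alpha_j(a)$ are the Frobenius eigenvalues of an overconvergent $F$-isocrystal on $\G_{m,\F_p}$, with coefficients in a finite extension of $K$.
\end{enumerate}
\end{theorem}

For (1) and (2), see \cite{Del}, \cite[Chapters 4, 7, 11]{GKM} and \cite{Liv,Kat87}. For (3), see \cite{Spe80,Wan93} and \cite{Spe86,Hae}. The isocrystals in (4) are constructed in \cite{Dwo,Spe77,HS,Hae}, and their existence also follows from \cite{Abe}.

We number the roots as in (3), which respects the pairing $j\leftrightarrow r+1-j$ for even $r$. In all cases
\begin{equation}\label{eq:gap}
s_{j+1}-s_j=1/\kappa .
\end{equation}
Since the roots have distinct valuations, each of them lies in $K$. For $\bn\in\Z^r$, put
\[
\gamma_\bn(a)=\prod_{j=1}^r e(\theta_j(a))^{n_j},\qquad
L_\bn(a)=\log\gamma_\bn(a)=\sum_{j=1}^rn_j\log\alpha_j(a)\in K.
\]
We call $\bn$ \emph{trivial} if it defines the trivial character of the diagonal torus of $G_r$. This means that $\bn$ is constant if $r$ is odd, and that $n_j=n_{r+1-j}$ for all $j$ if $r$ is even. A tuple $(a_i)$ is dependent if and only if $\prod_i\gamma_{\bn_i}(a_i)$ is a root of unity for some vectors $\bn_i$ that are not all trivial.

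\subsection{Joint distribution of the Galois conjugates}
For $c\in\F_p^\times$, put $\mu_c=c^r$ in the Kloosterman case. In the Birch case, put $\mu_c=d^2$, where $d\in\F_{p^3}$ satisfies $d^3=c$. The automorphism $\sigma_c$ replaces $\psi(x)$ by $\psi(cx)$ and preserves $v$. A change of variables therefore gives
\begin{equation}\label{eq:conj}
\sigma_c\alpha_j(a)=\alpha_j(\mu_ca)\qquad\text{if }\F_{p^3}\subset\F_q.
\end{equation}
Let $\Cc$ be a set of representatives of $\F_p^\times$ modulo $\{c:c^{\lcm(2,r)}=1\}$. Then $|\Cc|=N$.

\begin{lemma}\label{lem:equi}
As $q\to\infty$ through powers of $p^6$, the tuples of Frobenius classes of $\Fc$ at $(\mu_ca)_{c\in\Cc}$, for $a\in\F_q^\times$, equidistribute in the space of conjugacy classes of $G_r^N$.
\end{lemma}

\begin{proof}
We use Deligne's equidistribution theorem \cite[Chapter 3]{GKM} and the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{ESDE}. By these, it suffices to show that no sheaf $[\times\mu_c]^*\Fc$ is geometrically a rank one twist of another one, or of the dual of another one. Such a twist would give a geometric isomorphism
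\[
[\times\mu]^*\Fc\cong\Lc\otimes\Fc
\]
with $\Lc$ of rank one. By the choice of $\Cc$, we would have $\mu\ne1$ in the Kloosterman case and $\mu^3\ne1$ in the Birch case.

Since $\Fc$ is unipotent or lisse at $0$, the sheaf $\Lc$ is lisse at $0$. It is also tame at $\infty$. In the Kloosterman case this holds because the breaks of $\Fc$ are less than $1$, and in the Birch case because $\Lc^{\otimes 2}$ is trivial. So $\Lc$ is geometrically trivial. As $\Fc$ is geometrically irreducible, Deligne's theorem on weights gives
\[
\Big|\sum_{a\in\F_q^\times}f_q(\mu a)\overline{f_q(a)}\Big|\sim q.
\]
In the Kloosterman case, the Mellin transform of $f_q$ has modulus $\sqrt q$ at every nontrivial character, and modulus at most $1$ at the trivial one. By Plancherel's formula, the sum is $O(1)$. In the Birch case, the sum is $\sum_x\psi((1-\mu^3)x^3)+O(1)=O(\sqrt q)$. Both cases are contradictory.
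\end{proof}

\subsection{Lower bounds: Proposition \ref{prop:sharp}}
The entries of an independent tuple are distinct, and the proportion of tuples with distinct entries is at most $\exp(-t(t-1)/(2q))$. Moreover, $a$ and $a^p$ have the same angles. This proves (1).

For (2), there are $\sqrt q-1$ elements $a\in\F_q^\times$ with $a^{\sqrt q}=-a$. For these and for every $m\ge1$,
\[
\overline{f_{q^m}(a)}=f_{q^m}(-a)=f_{q^m}(a).
\]
So the $r$ eigenvalues $e(\theta_j(a))$ are permuted by inversion. As $r$ is odd, one of them is $\pm1$. Every tuple containing such an $a$ is dependent. \qed

\subsection{Corollaries \ref{cor:joint} and \ref{cor:long}}
In the range of Corollary \ref{cor:joint}, the bound \eqref{eq:main} is $o(1)$. For an independent tuple, the limit law follows from \eqref{eq:angles} and the Kronecker--Weyl theorem, as in \cite{PG}. The real part of the trace is a nonconstant analytic function on the torus, so its law has no atoms. By symmetry, each ordering has density $1/t!$.

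For Corollary \ref{cor:long}, consider the graph on $\F_q^\times\setminus\Bc$ whose edges are the off-diagonal pairs in $\Rc$. For large $q$ it has $V\ge q/2$ vertices. By Tur\'an's theorem, it has at least $V^2/(V+|\Rc|)$ pairwise nonadjacent vertices. These form an independent tuple by Theorem \ref{thm:structure}. \qed

\section{Multiplicative relations and valuations}\label{sec:relations}

\subsection{A finite list of relations}
Consider the algebraic numbers that have modulus $1$ at all infinite places and are units at all finite places not above $p$. Let $\Wc$ be the quotient of this group by the roots of unity. It is a $\Q$-vector space containing the classes $[\gamma_\bn(a)]$. The group $\Gamma=\Gal(\overline\Q/\Q(\zeta_p))$ acts on it with finite orbits. Hence $\Wc$ is the direct sum of its isotypic components $\Wc_U$, where $U$ runs over the irreducible $\Q$-representations of $\Gamma$ with open kernel.

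Each $g\in\Gamma$ permutes the $\alpha_j(a)$, say by $\tau\in\mathfrak S_r$, and then
\begin{equation}\label{eq:val}
v(g\gamma_\bn(a))=\nu\,\phi_\tau(\bn),\qquad \phi_\tau(\bn):=\sum_{j=1}^r n_j\Big(s_{\tau(j)}-\frac{r-1}2\Big).
\end{equation}

\begin{lemma}\label{lem:finite}\leavevmode
\begin{enumerate}
\item An element $\gamma\in\Wc$ is determined by the function $g\mapsto v(g\gamma)$ on $\Gamma$.
\item For each $t$, there is a finite set $\Nc_t$ of tuples $(\bn_1,\dots,\bn_t)$, each having a nontrivial entry, with the following property. For every $q$ and every dependent $(a_1,\dots,a_t)$, the product $\prod_i\gamma_{\bn_i}(a_i)$ is a root of unity for some member of $\Nc_t$. The set $\Nc_t$ depends only on $t$ and $(s_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is one prime above $p$ in $\Q(\zeta_p)$, so $\Gamma$ is transitive on the places of $\overline\Q$ above $p$. If $v(g\gamma)=0$ for all $g$, then a representative of $\gamma$ has absolute value $1$ at every place. It is a root of unity by Kronecker's theorem. This proves (1).

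Now fix $(a_i)$. By (1) and \eqref{eq:val}, the lattice of those $(\bn_i)$ for which $\prod_i\gamma_{\bn_i}(a_i)$ is a root of unity is the common kernel of some of the $r!^t$ forms $\sum_i\phi_{\tau_i}(\bn_i)$. Only finitely many lattices arise in this way. Choose an element with a nontrivial entry in each lattice that has one.
\end{proof}

\subsection{Reduction to zeros and coincidences}
Let $V_a\subset\Wc$ be the span of the classes $[\gamma_\bn(a)]$. It is a quotient of the permutation representation $\Q^r$ given by the action of $\Gamma$ on the $\alpha_j(a)$. Define
\begin{align*}
\Bc&=\{a:\text{the $1$-tuple $(a)$ is dependent}\},\\
\Rc&=\{(a,b):\text{some irreducible $U$ occurs in both $V_a$ and $V_b$}\},\\
Z_\bn&=|\{a:L_\bn(a)=0\}|,\qquad P_\bn=|\{(a,b):L_\bn(a)=L_\bn(b)\}|,
\end{align*}
where $a$ and $b$ run over $\F_q^\times$.

\begin{proposition}\label{prop:reduction}\leavevmode
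\begin{enumerate}
\item If $a_i\notin\Bc$ for all $i$ and $(a_i,a_j)\notin\Rc$ for all $i\neq j$, then $(a_1,\dots,a_t)$ is independent.
\item If $r=2$, then $\Bc$ is empty. In general, $|\Bc|\le\sum_{\bn\in\Nc_1}Z_\bn$.
\item There is a finite set $\Nc'$ of nontrivial vectors, depending only on $r$, such that $|\Rc|\ll_r\sum_{\bn\in\Nc'}P_\bn$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The spaces $V_{a_i}$ involve pairwise disjoint sets of isotypic components, so their sum is direct. If $\prod_i\gamma_{\bn_i}(a_i)$ is a root of unity, then so is each factor. As $a_i\notin\Bc$, each $\bn_i$ is trivial.

(2) If $r=2$, then $v(\gamma_\bn(a))=\nu(n_1-n_2)(s_1-\frac12)$, which is nonzero for nontrivial $\bn$. The inequality follows from Lemma \ref{lem:finite}(2).

(3) For every subgroup of $\mathfrak S_r$, and every isotypic component of $\Q^r$ under that subgroup, choose a basis of integer vectors. Let $\Nc'$ consist of the nontrivial vectors so chosen. For $\gamma\in\Wc$, put
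\[
m(\gamma)=|\{(a,\bn)\in\F_q^\times\times\Nc':[\gamma_\bn(a)]=\gamma\}|.
\]
Suppose that $U$ occurs in $V_a$. Then the $U$-isotypic component of $\Q^r$ has nonzero image in $V_a$. So $[\gamma_\bn(a)]$ is a nonzero element of $\Wc_U$ for some $\bn\in\Nc'$. It follows that
\[
|\Rc|\le\sum_U\Big(\sum_{\gamma\in\Wc_U\setminus\{0\}}m(\gamma)\Big)^2,
\]
where $U$ runs over the representations occurring in some $V_a$.

For such a $U$, the group $\Gamma$ acts on $\Wc_U$ through one quotient, of order at most $r!$. If $\gamma\in\Wc_U$ and $m(\gamma)>0$, then $g\mapsto v(g\gamma)$ is a function on this quotient. By \eqref{eq:val}, its values lie in a fixed set of at most $r!\,|\Nc'|$ numbers. By Lemma \ref{lem:finite}(1), each inner sum thus has $O_r(1)$ nonzero terms. Two applications of the Cauchy--Schwarz inequality give
\[
|\Rc|\ll_r\sum_{\gamma\in\Wc}m(\gamma)^2\le|\Nc'|\sum_{\bn\in\Nc'}P_\bn,
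\]
since the class $[\gamma_\bn(a)]$ determines $L_\bn(a)$.
\end{proof}

\section{Abelian $p$-adic towers}\label{sec:tower}

In this section, $p$ and a nontrivial $\bn\in\Z^r$ are fixed, and implied constants may depend on them. We write $\pi_1=\pi_1(\G_{m,\F_p})$.

\subsection{Ramification}
We use the following result \cite[Theorem 1.2(1)]{KM}.

\begin{theorem}[Kramer-Miller]\label{thm:KM}
Let $M$ be an overconvergent $F$-isocrystal over a local field of characteristic $p$, with coefficients in a finite extension of $\Q_p$. Let $M_1\subset\dots\subset M_d$ be the slope filtration of the underlying convergent $F$-isocrystal, with slopes $s_1<\dots<s_d$. For $j<d$, let $\chi_j$ be the Galois character attached to a unit-root twist of $\det M_j$. Then, for $k\ge1$, the upper ramification breaks of the extension cut out by $\{g:v(\chi_j(g)-1)>k\}$ are $O_M(p^{k/(s_{j+1}-s_j)})$.
\end{theorem}

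\begin{proposition}\label{prop:rho}
There is a continuous homomorphism $\rho:\pi_1\to(K,+)$ with $\rho(\Frob_{a,q})=L_\bn(a)$ for all $q$ and all $a\in\F_q^\times$. For $k\ge1$, the breaks at $0$ and $\infty$ of $\rho$ modulo $p^k\Oc$ are $O(p^{\kappa k})$.
\end{proposition}

\begin{proof}
The isocrystal of Theorem \ref{thm:known}(4) has constant Newton polygon. It therefore has a slope filtration $M_1\subset\dots\subset M_r$ on all of $\G_m$, with $M_j$ of rank $j$ \cite{Kat79}. After enlarging the coefficients, divide the Frobenius of $\det M_j$ by $p^{s_1+\dots+s_j}$. The result is unit-root, so it corresponds to a character $\chi_j$ of $\pi_1$ \cite{Cre}. This character satisfies
\[
\log\chi_j(\Frob_{a,q})=\log(\alpha_1(a)\cdots\alpha_j(a)).
\]
Since $\sum_j\log\alpha_j(a)=0$, the homomorphism $\rho=\sum_{j<r}(n_j-n_{j+1})\log\chi_j$ takes the required values on Frobenius elements. By Chebotarev's theorem, all its values lie in $K$. The bound on the breaks follows from Theorem \ref{thm:KM}, applied at $0$ and at $\infty$, and from \eqref{eq:gap}.
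\end{proof}

\subsection{The rank of the tower}
Let $\Lambda=\rho(\pi_1^{\mathrm{geom}})$. This is a compact subgroup of $K$, hence a free $\Z_p$-module of finite rank. We recall Brumer's $p$-adic form of Baker's theorem \cite{Bru}. It concerns algebraic numbers that are $p$-adic units: if their $p$-adic logarithms are linearly independent over $\Q$, then they are linearly independent over $\overline\Q$.

\begin{proposition}\label{prop:rank}
The rank of $\Lambda$ is at least $N$.
\end{proposition}

\begin{proof}
We first find a power $q$ of $p^6$ and $a,b\in\F_q^\times$ such that the $2N$-tuple $(\mu_ca,\mu_cb)_{c\in\Cc}$ is independent. If this tuple is dependent, it satisfies one of the relations in $\Nc_{2N}$. The root of unity in that relation has degree at most $(p-1)r!^{2N}$ over $\Q$, so its order is bounded independently of $q$. Thus the Frobenius class of the tuple meets the kernel of one of finitely many nontrivial characters of the maximal torus of $G_r^{2N}$. Such classes form a closed set of Haar measure zero. By Lemma \ref{lem:equi}, applied to $a$ and $b$ separately, the proportion of such pairs $(a,b)$ tends to $0$. So a suitable pair exists.

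Fix one, and put
\[
\gamma=\frac{\gamma_\bn(a)}{\gamma_\bn(b)}=\prod_j\Big(\frac{\alpha_j(a)}{\alpha_j(b)}\Big)^{n_j}\in\Oc^\times.
\]
By \eqref{eq:conj}, $\sigma_c\gamma=\gamma_\bn(\mu_ca)/\gamma_\bn(\mu_cb)$. Two Frobenius elements over the same field differ by an element of $\pi_1^{\mathrm{geom}}$. Hence
\[
\sigma_c\log\gamma=L_\bn(\mu_ca)-L_\bn(\mu_cb)\in\Lambda\qquad(c\in\F_p^\times).
\]
The algebraic numbers $\sigma_c\gamma$ with $c\in\Cc$ are multiplicatively independent $p$-adic units. Their $N$ logarithms are therefore linearly independent over $\Q$, and so over $\overline\Q$ by Brumer's theorem.

For each character $\eta:\F_p^\times\to\Z_p^\times$, put
\[
y_\eta=\sum_{c\in\F_p^\times}\eta(c)^{-1}\sigma_c\log\gamma\in\Lambda .
\]
By Fourier inversion, each $\sigma_c\log\gamma$ is a linear combination of the $y_\eta$ with algebraic coefficients. So at least $N$ of the $y_\eta$ are nonzero. They lie in distinct eigenspaces for $\Gal(K/\Q_p)$, and are therefore linearly independent over $\Q_p$.
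\end{proof}

\subsection{Application of Weil's bound}

\begin{proposition}\label{prop:count}
We have $Z_\bn\ll q^{\frac12+\frac\kappa{2N+2\kappa}}$ and $P_\bn\ll q^{1+\frac{2\kappa}{N+2\kappa}}$.
\end{proposition}

\begin{proof}
For $k\ge1$, let $Q_k$ and $Q_k^0$ be the images of $\rho(\pi_1)$ and $\Lambda$ in $K/p^k\Oc$. These are finite groups, and $|Q_k^0|\gg p^{Nk}$ by Proposition \ref{prop:rank}. For a character $\chi$ of $Q_k$, put
\[
S_\chi=\sum_{a\in\F_q^\times}\chi(L_\bn(a)).
\]
A proportion $1/|Q_k^0|$ of the characters are trivial on $Q_k^0$, and for these we use $|S_\chi|\le q$. For any other $\chi$, the character $\chi\circ\rho$ of $\pi_1$ has finite order and is geometrically nontrivial. Its $L$-function on $\G_m$ is a polynomial of degree $\Swan_0+\Swan_\infty$, which is $O(p^{\kappa k})$ by Proposition \ref{prop:rho}. By Weil's theorem, $S_\chi\ll p^{\kappa k}\sqrt q$. Orthogonality now gives
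\begin{align*}
Z_\bn&\le\frac1{|Q_k|}\sum_\chi|S_\chi|\ll qp^{-Nk}+p^{\kappa k}\sqrt q,\\
P_\bn&\le\frac1{|Q_k|}\sum_\chi|S_\chi|^2\ll q^2p^{-Nk}+p^{2\kappa k}q.
\end{align*}
Take $k=\lceil\nu/(2N+2\kappa)\rceil$ in the first line and $k=\lceil\nu/(N+2\kappa)\rceil$ in the second.
\end{proof}

\section{Uniformity in the characteristic}\label{sec:uniform}

This section concerns Kloosterman sums, and serves only for the last sentences of Theorems \ref{thm:main} and \ref{thm:structure}. We replace Theorem \ref{thm:KM} and the bound on $|Q_k^0|$ by explicit computations.

\begin{proposition}\label{prop:uniform}
Let $\bn\in\Z^r$ be nontrivial and let $D\ge1$ be an integer. If $p$ is large enough in terms of $\bn$ and $D$, then $P_\bn\ll_{\bn,D}q^{1+12/D}$ for every power $q$ of $p$. The implied constant does not depend on $p$.
\end{proposition}

Let $\hat a$ be the Teichm\"uller lift of $a\in\F_q$. Let $\Oc\langle x\rangle$ be the ring of power series over $\Oc$ whose coefficients tend to $0$. For $g\in\Oc\langle x\rangle$, write $\Tr g(\hat a)=\sum_{i=0}^{\nu-1}g(\hat a^{p^i})$. For $k\ge0$, define the subring
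\[
\Ac_k=\Big\{\sum_{m\ge0}c_mx^m\in\Oc[[x]]:v(c_m)\ge\frac m{(p-1)p^k}\Big\}\subset\Oc\langle x\rangle.
\]
Its elements with constant term $1$ are units, and $g(x)\in\Ac_k$ implies $g(x^p)\in\Ac_{k+1}$.

\subsection{The Frobenius matrix}
We recall the construction of Dwork and Sperber \cite{Dwo,Spe77,Spe80}, assuming $p\ge6r$. Let $\pi\in K$ satisfy $\pi^{p-1}=-p$ and $\pi\equiv\zeta_p-1\pmod{\pi^2}$. Write $\exp(\pi(y-y^p))=\sum b_my^m$, with $b_{-1}=0$. Dwork's estimate and a comparison with the Artin--Hasse series give
\begin{equation}\label{eq:bm}
v(b_m)\ge\frac{(p-1)m}{p^2}\quad(m\ge0),\qquad v(b_m)\ge\frac m{p-1}\quad(0\le m<p^2).
\end{equation}

Put $\nabla_l=y_l\partial/\partial y_l+\pi y_l$. The space $H_x$ consists of the overconvergent functions on the torus $y_1\cdots y_r=x$, modulo the images of the operators $\nabla_l-\nabla_{l'}$. It has the basis $\omega_i=\pi^iy_1\cdots y_i$, $0\le i<r$. We use primes for the coordinates and the basis of $H_{x^p}$. The Frobenius map $H_x\to H_{x^p}$ is given by
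\begin{equation}\label{eq:frob}
\omega_i\longmapsto\pi^i\sum_{m=0}^{p-1}\ \sum_{w\in\Z_{\ge0}^r}x^m\Big(\prod_{l=1}^rb_{pw_l+m-u_l}\Big)y'^{\,w},
\end{equation}
where $u_l=1$ for $l\le i$ and $u_l=0$ for $l>i$. Write the class of the right-hand side as $\sum_jA_{ij}(x)\omega'_j$. The matrix $A=(A_{ij})_{0\le i,j<r}$ has two standard properties.
\begin{itemize}
\item The eigenvalues of $A(\hat a)A(\hat a^p)\cdots A(\hat a^{q/p})$ are the $\alpha_j(a)$.
\item Let $C(z)$ be the matrix with $C_{i,i+1}=1$, $C_{r-1,0}=z$ and all other entries $0$. Since Frobenius commutes with the connection,
\begin{equation}\label{eq:ode}
x\frac{dA}{dx}=C(\pi^rx)A-pAC(\pi^rx^p).
\end{equation}
\end{itemize}
Estimates of the following kind go back to Sperber. We prove the form that we need.

\begin{lemma}\label{lem:matrix}
We have $A_{ij}\in p^j\Ac_0$. The matrix $A(0)$ is upper triangular, with diagonal $(1,p,\dots,p^{r-1})$.
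\end{lemma}

\begin{proof}
In the variables $Y_l=\pi y'_l$, the operator $\nabla_l-\nabla_{l'}$ is multiplication by $Y_l-Y_{l'}$ plus an integral operator that preserves degrees. Any two monomials of the same degree are congruent modulo the $Y_l-Y_{l'}$. By induction on $|w|=\sum_l w_l$, the class of $\pi^{|w|}y'^{\,w}$ is thus an integer combination of the classes
\[
(\pi^rx^p)^d\omega_j'\qquad\text{with } rd+j\le|w|.
\]
So $A_{ij}$ is a sum of integer multiples of terms
\[
x^{m+pd}\,\pi^{i-|w|+rd}\prod_lb_{pw_l+m-u_l}\qquad(rd+j\le|w|).
\]
We must show that the coefficient of such a term has valuation at least $j+\frac{m+pd}{p-1}$. The indices of the $b$'s sum to $p|w|+rm-i$.

If $|w|<p$, all the indices are less than $p^2$. By \eqref{eq:bm}, the valuation is at least
\[
|w|+\frac{r(m+d)}{p-1}\ge j+\frac{r(m+pd)}{p-1}.
\]
If $|w|\ge p$, we use the first bound in \eqref{eq:bm} and $p\ge13$. The valuation is at least
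\[
|w|\Big(1-\frac1p-\frac1{p-1}\Big)+\frac{r(p-1)m}{p^2}\ge\frac56|w|+\frac m{p-1}.
\]
This suffices, because $\frac16|w|\ge r>j$ and $\frac23|w|\ge\frac43d\ge\frac{pd}{p-1}$.

The polynomials in the image of $\nabla_l-\nabla_{l'}$ have no constant term. So the pair $(d,j)=(0,0)$ occurs only for $w=0$, and the first column of $A(0)$ is $(1,0,\dots,0)^{\mathsf T}$. At $x=0$, equation \eqref{eq:ode} gives $A_{i+1,j+1}(0)=pA_{ij}(0)$. The second assertion follows.
\end{proof}

\subsection{A power series for $L_\bn$}
Let $Y(z)\in\mathrm{GL}_r(\Q[[z]])$ be the matrix whose $(i,j)$ entry, for $0\le i,j<r$, is the coefficient of $X^j$ in
\[
\sum_{m\ge0}\frac{(m+X)^i\,z^m}{\big((1+X)\cdots(m+X)\big)^r}.
\]
Then $Y(0)$ is the identity and $z\,dY/dz=C(z)Y-YC(0)$. The coefficient of $z^m$ in each entry is $O(m^{O(1)}/m!^r)$, so the entries are entire functions of order at most $1/r$. Let $W_j$ be the leading principal minor of $Y$ of size $j$, and put
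\[
W=\prod_{j=1}^{r-1}W_j^{\,n_j-n_{j+1}}\in1+z\Q[[z]].
\]
This series does not depend on $p$.

\begin{lemma}\label{lem:lambda}
For $p\ge6r$, the series $\lambda(x)=W(\pi^rx)/W(\pi^rx^p)$ lies in $\Oc\langle x\rangle$. For each $k\ge1$, it is congruent modulo $p^k$ to an element of $\Ac_{k-1}$ with constant term $1$. Moreover,
\[
L_\bn(a)=\sum_{i=0}^{\nu-1}\log\lambda(\hat a^{p^i})\qquad(a\in\F_q^\times).
\]
\end{lemma}

\begin{proof}
The assertions are stable under products and inverses. We may therefore assume that $W=W_j$, so that $L_\bn=\log(\alpha_1\cdots\alpha_j)$. We use Dwork's unit-root iteration.

Put $M=p^{-j(j-1)/2}\bigwedge^jA$, and let $\mathbf e$ be the first basis vector. By Lemma \ref{lem:matrix}, $M$ has entries in $\Ac_0$, every column but the first is divisible by $p$, and $M(0)\mathbf e=\mathbf e$. Starting from $\xi_0=\mathbf e$, define scalars $\lambda_k$ and vectors $\xi_{k+1}$ with first coordinate $1$ by
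\[
M(x)\xi_k(x^p)=\lambda_k(x)\xi_{k+1}(x).
\]
By induction, $\lambda_k$ and the entries of $\xi_{k+1}$ lie in $\Ac_k$, with $\lambda_k(0)=1$ and $\xi_{k+1}(0)=\mathbf e$.

Suppose that $\xi_{k+1}\equiv\xi_k\pmod{p^k}$, which holds for $k=0$. The difference has first coordinate $0$, so its image under $M$ gains a factor $p$. Hence $\lambda_{k+1}\equiv\lambda_k$ and $\xi_{k+2}\equiv\xi_{k+1}$ modulo $p^{k+1}$. The sequences therefore have limits $\lambda_\infty$ and $\xi$ over $\Oc\langle x\rangle$, with
\[
\lambda_\infty\equiv\lambda_{k-1}\pmod{p^k},\qquad M(x)\xi(x^p)=\lambda_\infty(x)\xi(x).
\]
It follows that $\prod_{i<\nu}\lambda_\infty(\hat a^{p^i})$ is a unit eigenvalue of $M(\hat a)\cdots M(\hat a^{q/p})$. By Theorem \ref{thm:known}(3), it equals $\alpha_1(a)\cdots\alpha_j(a)/q^{j(j-1)/2}$.

It remains to show that $\lambda_\infty=\lambda$. Since $C(0)$ is nilpotent, a formal solution of \eqref{eq:ode} is determined by its constant term. Therefore
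\[
A(x)=Y(\pi^rx)\,A(0)\,Y(\pi^rx^p)^{-1}.
\]
So the first column of $\bigwedge^jY(\pi^rx)$ is a solution of $M(x)\beta(x^p)=\beta(x)$ with $\beta(0)=\mathbf e$. This equation has only one formal solution, and $\xi(x)\prod_{i\ge0}\lambda_\infty(x^{p^i})$ is also a solution. Comparing first coordinates gives $\prod_{i\ge0}\lambda_\infty(x^{p^i})=W_j(\pi^rx)$, whence $\lambda_\infty=\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:uniform}}
Write $\log W=\sum_{m\ge1}c_mz^m$. We claim that infinitely many $c_m$ are nonzero. Otherwise $W$ is the exponential of a polynomial. It is also a quotient of entire functions of order less than $1$, so $W=1$. By Lemma \ref{lem:lambda}, $L_\bn$ then vanishes identically for $p\ge6r$, which contradicts Proposition \ref{prop:rank}.

Choose $m_1<\dots<m_D=T$ with all $c_{m_i}\ne0$. Let $p\ge\max(6r,rT+2)$ be so large that the $c_{m_i}$ are $p$-adic units and the coefficients of $W$ up to degree $rT$ are $p$-integral.

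By Lemma \ref{lem:lambda} with $k=1$, the coefficients of $\lambda$ in degrees greater than $rT$ are divisible by $\pi^{rT+1}$. In degrees at most $rT<p$, they are those of $W(\pi^rx)$. Thus, modulo $\pi^{rT+1}$, the series $\lambda$ equals the truncation of $W(\pi^rx)$ at degree $T$. In particular, $u=\lambda-1$ is divisible by $\pi^r$. The coefficients of $u^s/s$ have valuation at least
\begin{equation}\label{eq:us}
\frac{rs}{p-1}-v(s)\ge\frac s{p-1}.
\end{equation}
For $s>T$ they are divisible by $\pi^{rT+1}$, by the left-hand side if $s<p$ and by the right-hand side if $s\ge p$. Hence $h=\log\lambda$ lies in $\Oc\langle x\rangle$, and
\begin{equation}\label{eq:h}
h\equiv\sum_{m\le T}c_m\pi^{rm}x^m\pmod{\pi^{rT+1}}.
\end{equation}
By Lemma \ref{lem:lambda}, $\lambda$ has degree at most $kp^k$ modulo $p^k$. The logarithm preserves congruences modulo $p^k$, and by \eqref{eq:us} only the terms with $s\le kp$ matter. So
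\begin{equation}\label{eq:deg}
\deg(h\bmod p^k)\le k^2p^{k+1}.
\end{equation}

Write $h=\sum_{i=0}^{p-2}\pi^ih_i$ with $h_i\in\Z_p\langle x\rangle$, and put $g_i=h_{rm_i}$ for $1\le i\le D$. By \eqref{eq:h}, $g_i\equiv c_{m_i}x^{m_i}\pmod p$. The numbers $\Tr h_i(\hat a)\in\Z_p$ are the coordinates of $L_\bn(a)$ in the basis $(\pi^i)$. So, for every $k\ge1$,
\begin{equation}\label{eq:parseval}
P_\bn\le\frac1{p^{Dk}}\sum_{\mathbf u\in(\Z/p^k)^D}\Big|\sum_{a\in\F_q}e\Big(\frac{\sum_iu_i\Tr g_i(\hat a)}{p^k}\Big)\Big|^2.
\end{equation}

We use Weil's bound over Galois rings, due to Kumar, Helleseth and Calderbank \cite{KHC}. If $g\in(\Z/p^k)[x]$ is nonconstant modulo $p$, and $\deg(g\bmod p)$ is prime to $p$, it gives
\[
\Big|\sum_{a\in\F_q}e\big(\Tr g(\hat a)/p^k\big)\Big|\le\sqrt q\,\max_{1\le l\le k}p^{k-l}\deg(g\bmod p^l).
\]
For $\mathbf u\neq0$, cancel the largest power of $p$ dividing $\mathbf u$. The resulting polynomial has degree between $1$ and $T<p$ modulo $p$, so the bound applies. The inner sum in \eqref{eq:parseval} is at most $T\sqrt q$ if $k=1$. By \eqref{eq:deg}, it is at most $k^2p^{k+1}\sqrt q\le p^{3k}\sqrt q$ in general.

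Take $k=\lceil\nu/D\rceil$. Then $\mathbf u=0$ contributes at most $q$. If $k=1$, we get $P_\bn\le(1+T^2)q$. If $k\ge2$, then $k\le2\nu/D$, and we get $P_\bn\le q+q^{1+12/D}$. \qed

\section{Proof of the generic linear independence theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:structure}}
Take the sets $\Bc$ and $\Rc$ of Section \ref{sec:relations}. By Proposition \ref{prop:reduction}, they have the required independence property, and $\Bc$ is empty for $r=2$. Proposition \ref{prop:count}, applied to the finitely many vectors in $\Nc_1\cup\Nc'$, gives the bounds with constants depending on $r$ and $p$. For $\Bc$ we use that $\kappa=1$ when $r\ge3$.

For Kloosterman sums the slopes do not depend on $p$, so $\Nc_1\cup\Nc'$ depends only on $r$. Given $\varepsilon>0$, apply Proposition \ref{prop:uniform} with $D\ge12/\varepsilon$, and note that $Z_\bn^2\le P_\bn$. For $p\ge p_0(r,\varepsilon)$, we obtain
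\[
|\Bc|\ll_{r,\varepsilon}q^{1/2+\varepsilon},\qquad|\Rc|\ll_{r,\varepsilon}q^{1+\varepsilon}.
\]
The finitely many primes $p<p_0(r,\varepsilon)$ are covered by the first part. \qed

\subsection{Proof of Theorem \ref{thm:main}}
A dependent tuple has an entry in $\Bc$ or a pair of entries in $\Rc$. The proportion of such tuples is at most
\[
t\,\frac{|\Bc|}{q-1}+\binom t2\frac{|\Rc|}{(q-1)^2}.
\]
Both assertions now follow from Theorem \ref{thm:structure}. \qed

\end{document}
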